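\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[A matrix construction of McMillan's tensor 2-product]{A Matrix Construction of McMillan's Tensor 2-Product for $\mathfrak{sl}_2^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

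\begin{abstract}
We give a short proof of McMillan's theorem on the tensor $2$-product of the fundamental $2$-representation $\mathcal L(1)$ of $\mathfrak{sl}_2^+$ with a $2$-representation given by a bimodule. The nil affine Hecke action is defined on a category of triples by a $2\times2$ matrix and a $3\times3$ matrix, and its relations are checked by matrix multiplication. The construction does not need McMillan's freeness hypothesis. When that hypothesis holds, we show that it recovers his algebra, bimodule and endomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Crane and Frenkel \cite{CF} proposed to obtain invariants in dimension four by categorifying quantum groups together with their coproducts. Categorical representations have since been defined \cite{CR,Ro}, and tensor products of simple modules have been categorified by Lie-theoretic and diagrammatic methods \cite{BFK,We}. It is harder to give an operation that takes two $2$-representations and returns their product.

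Rouquier has a general construction that involves higher homotopies, and he conjectured in 2008 that it has an abelian model; see the account in \cite[\S1]{Mc1}. For $\mathfrak{gl}(1|1)^+$ the homotopies can be avoided, and the product was constructed by Manion and Rouquier \cite{MR}. Miemietz and Torzewska \cite{MT} treat the different situation of an additive $2$-category that is given with a comonoidal structure.

For $\mathfrak{sl}_2^+$, McMillan \cite{Mc1} found an abelian model when one factor is the $2$-representation $\mathcal L(1)$ categorifying the two-dimensional module. His theorem is the input for the extension to $\mathfrak{sl}_2$ in \cite{Mc2}, and it is the theorem we reprove.

The closest later work is that of Ebert and Rouquier \cite{ER}, who take the other factor to be the regular $2$-representation. They use an infinite family of generators, on which the action is inherited from Rouquier's $\infty$-categorical one, and they identify the result with one of Webster's categories. The idea of working with more objects than McMillan's two generators thus appears already in their paper. We know \cite{ER} through the summary in \cite[\S1.2]{Mc1} and have not compared formulas with it. Our proof applies to every $2$-representation considered by McMillan and does not use Rouquier's construction.

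\subsection{Result}

Fix a field $k$ and a $k$-algebra $A$. A \emph{$2$-representation of $\mathfrak{sl}_2^+$ for $A$} is an $(A,A)$-bimodule $E$ with bimodule maps $x\in\End(E)$ and $\tau\in\End(E^2)$ that obey the nil affine Hecke relations
\begin{equation}\label{eq:hecke}
\begin{gathered}
\tau^2=0,\qquad \tau E\circ E\tau\circ\tau E=E\tau\circ\tau E\circ E\tau,\\
\tau\circ Ex-xE\circ\tau=1=Ex\circ\tau-\tau\circ xE.
\end{gathered}
\end{equation}
Here $E^n$ is the $n$th tensor power over $A$. It is a module over $P_n=k[x_1,\dots,x_n]$, where $x_i$ is $x$ applied to the $i$th factor from the right.

\begin{thm*}[Main result]
Let $(E,x,\tau)$ be a $2$-representation for $A$ such that ${}_AE$ is finitely generated and projective. Consider:
\begin{itemize}
\item the $k$-algebra $C$ and the $(C,C)$-bimodule $\tilde E$ of Definition~\ref{def:C},
\item the bimodule endomorphisms $\tilde x$ of $\tilde E$ and $\tilde\tau$ of $\tilde E^2$ of Definition~\ref{def:tilde}.
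\end{itemize}
Then the following hold.
\begin{enumerate}
\item The maps $\tilde x$ and $\tilde\tau$ satisfy \eqref{eq:hecke}, and ${}_C\tilde E$ is finitely generated and projective.
\item If $E^n$ is free over $P_n$ for $n\le3$, then $(C,\tilde E,\tilde x,\tilde\tau)$ is isomorphic to the quadruple with the same name defined in \cite{Mc1}.
\end{enumerate}
\end{thm*}

McMillan assumes freeness for all $n$, so (1) and (2) together contain his main theorem. Since the output of (1) again satisfies the hypothesis, the construction can be iterated.

\subsection{Technique}

In \cite{Mc1}, the map $\tilde\tau$ is defined by a formula on each of four components of $\tilde E^2$. One must then show that the formulas preserve the components, that they commute with both actions of $C$, and that the maps induced on $\tilde E^3$ satisfy the braid relation. This takes presentations of four bimodules $G_1,\dots,G_4$, tables of the $C$-actions, and sixteen commutative diagrams.

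We work with the category of all triples $(N,M,g)$, where $g\colon N\to E\otimes_AM$ is a map of projective $A[y]$-modules. The rule
\[
\sE(N,M,g)=\Bigl(EN,\ N\oplus EM,\ \smat{1\\ \tau\circ Eg}\Bigr)
\]
is an endofunctor of this category, and its powers are found by substituting the rule into itself. We define the Hecke generators as natural transformations. Naturality gives the equivariance over $C$, and it also identifies the induced maps on tensor powers. What remains is a few products of sparse matrices. Complexes appear only in the proof of (2), and no result of \cite{Mc1} is used in either part.

\subsection{Explanation}

Think of $N$ and $M$ as lying over the weights $-1$ and $+1$ of $\mathcal L(1)$. If we forget $g$, the rule $(N,M)\mapsto(EN,N\oplus EM)$ is the coproduct $e\otimes1+1\otimes e$. The new $x$ should act on the summand $N$ by $y$, as in $\mathcal L(1)$, and on $EM$ by the old $x$. The new $\tau$ should move one of the two mixed summands of the square to the other. These choices alone miss the constant $1$ in \eqref{eq:hecke}, and the map $g$ supplies the off-diagonal entries that restore it.

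Several ingredients come from earlier work. Equipping objects with a morphism that relates the two actions is Rouquier's idea, and our matrix for $\tau$ has the same pattern as the one for the diagonal action in \cite{MR}. The generator $Y$ below corresponds to McMillan's complex $X$, and Lemma~\ref{lem:gen} is a version of \cite[Prop.~3.9]{Mc1}. For the single triple $(E[y],A[y],1)$, the value of $\sE$ and the comparison map of \S\ref{sec:q} correspond to his complex $R$ and his quasi-isomorphism \cite[Def.~3.10, Lem.~3.13]{Mc1}. The simplification comes from extending these to a functor and a natural transformation, and defining the Hecke action on that functor.

\subsection{Outline summary}
\begin{itemize}
\item \S2 fixes notation and recalls how functors give rise to bimodules.
\item \S3 introduces the category of triples, the functor $\sE$, and the pair $(C,\tilde E)$.
\item \S4 constructs the Hecke action and proves part (1).
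\item \S5 recalls McMillan's definitions and proves part (2).
\end{itemize}

\section{Background structures}

\subsection{Conventions}

Throughout, $(E,x,\tau)$ is as in the theorem. Put $\Lambda=A[y]$, and let $\mathcal P$ be the category of finitely generated projective left $\Lambda$-modules. We also write $E$ for the functor $E\otimes_A-=E[y]\otimes_\Lambda-$ on left $\Lambda$-modules. It preserves $\mathcal P$.

We regard $x$, $\tau$ and
\[
z=x-y
\]
as natural transformations, and omit the module at which they are evaluated. Thus \emph{an undecorated $x$, $z$ or $\tau$ acts on the leftmost factor or pair of factors}. In a composite of maps, $E$ applies only to the symbol that follows it. Naturality says that $z\circ Ef=Ef\circ z$ and $\tau\circ E^2f=E^2f\circ\tau$ for every module map $f$, and we use this without comment.

Since $y$ is central, the relations \eqref{eq:hecke} are equivalent to
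\begin{equation}\label{eq:z}
\begin{gathered}
\tau^2=0,\qquad \tau\circ E\tau\circ\tau=E\tau\circ\tau\circ E\tau,\\
\tau\circ Ez=1+z\tau,\qquad Ez\circ\tau=1+\tau z.
\end{gathered}
\end{equation}
They imply
\begin{equation}\label{eq:conseq}
\tau z\tau=-\tau,\qquad \tau\circ(z\circ Ez)=z+z\tau z=(z\circ Ez)\circ\tau.
\end{equation}

The map $z\colon EM\to EM$ is injective for every $M\in\mathcal P$. Indeed, on $E\Lambda=E[y]$ it raises the $y$-degree of every nonzero element by one, and injectivity passes to direct sums and summands.

\subsection{From functors to bimodules}

The following is a standard piece of Morita theory. Let $\sE$ be a $k$-linear endofunctor of a $k$-linear additive category, and let $Y$ be an object. Put $C=\End(Y)^{\op}$ and $H_n=\Hom(Y,\sE^nY)$. Then $H_n$ is a $(C,C)$-bimodule by $c\cdot\phi\cdot c'=\sE^nc'\circ\phi\circ c$, and there are associative bimodule maps
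\begin{equation}\label{eq:product}
H_n\otimes_CH_m\to H_{n+m},\qquad \phi\otimes\psi\mapsto\sE^n\psi\circ\phi.
\end{equation}

\begin{lem}\label{lem:morita}
Suppose that $\sE Y$ is a retract of a finite direct sum of copies of $Y$.
\begin{itemize}
\item[(a)] The left $C$-module $H_1$ is finitely generated and projective, and \eqref{eq:product} gives isomorphisms $H_1^{\otimes n}\cong H_n$.
\item[(b)] For a natural endomorphism $\eta$ of $\sE^m$, composition with $\eta_Y$ is a bimodule endomorphism $\tilde\eta$ of $H_m$. Under \textup{(a)}, the map $1^{\otimes i}\otimes\tilde\eta\otimes1^{\otimes j}$ is composition with $(\sE^i\eta\sE^j)_Y$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Applying $\Hom(Y,-)$ shows that $H_1$ is a retract of a free module of finite rank. The formula in \eqref{eq:product} defines a map $H_n\otimes_C\Hom(Y,T)\to\Hom(Y,\sE^nT)$ that is natural in $T$. It is bijective for $T=Y$, hence for retracts of finite sums of copies of $Y$, hence for $T=\sE Y$. Now use induction on $n$.

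(b) The map $\tilde\eta$ is clearly left $C$-linear, and it is right $C$-linear by naturality. For $\phi\in H_i$, $\chi\in H_m$ and $\psi\in H_j$, naturality also gives
\[
\sE^{i+m}\psi\circ\sE^i(\eta_Y\circ\chi)\circ\phi
=\sE^i(\eta_{\sE^jY})\circ\sE^{i+m}\psi\circ\sE^i\chi\circ\phi.\qedhere
\]
\end{proof}

\section{Product category}

\subsection{Category of triples}

\begin{defn}
The objects of $\mathcal W$ are the triples $T=(N,M,g)$, where $N,M\in\mathcal P$ and $g\colon N\to EM$ is $\Lambda$-linear. A morphism $T\to T'$ is a pair $(f,h)$ of $\Lambda$-linear maps $f\colon N\to N'$ and $h\colon M\to M'$ such that
\begin{equation}\label{eq:defect}
g'\circ f-Eh\circ g=z\circ u
\end{equation}
for some $\Lambda$-linear $u\colon N\to EM'$. We call $f$ and $h$ the \emph{upper} and \emph{lower} components of the morphism, and $u$ its \emph{defect}.
\end{defn}

The defect is unique because $z$ is injective. Pairs are composed componentwise, and $(f',h')\circ(f,h)$ is a morphism with defect
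\begin{equation}\label{eq:comp}
u'\circ f+Eh'\circ u.
\end{equation}
So $\mathcal W$ is a $k[y]$-linear additive category.

\subsection{Endofunctor $\sE$}

Matrices act on column vectors.

\begin{defn}\label{def:E}
For $T=(N,M,g)$, and for a morphism $(f,h)$ with defect $u$, put
\[
\sE T=(EN,\ N\oplus EM,\ g_1),\quad g_1=\mat{1\\ \tau\circ Eg},\qquad
\sE(f,h)=\left(Ef,\ \mat{f&0\\u&Eh}\right).
\]
\end{defn}

\begin{lem}
These formulas define a $k[y]$-linear endofunctor of $\mathcal W$. The defect of $\sE(f,h)$ is $\smat{0\\ \tau\circ Eu}$.
\end{lem}

\begin{proof}
By \eqref{eq:defect} and the relation $\tau\circ Ez-1=z\tau$,
\[
g_1'\circ Ef-\mat{Ef&0\\Eu&E^2h}g_1
=\mat{0\\ \tau\circ E(g'\circ f-Eh\circ g)-Eu}
=z\circ\mat{0\\ \tau\circ Eu}.
\]
Composition is preserved by \eqref{eq:comp}. Identities have defect zero, and the defect is $k[y]$-linear in $(f,h)$.
\end{proof}

Applying the definition twice gives $\sE^2T=(E^2N,\ EN\oplus EN\oplus E^2M,\ g_2)$, with
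\begin{equation}\label{eq:E2}
g_2=\mat{1\\ \tau\\ \tau\circ E\tau\circ E^2g},\qquad
\sE^2(f,h)=\left(E^2f,\ \mat{Ef&0&0\\0&Ef&0\\ \tau\circ Eu&Eu&E^2h}\right).
\end{equation}

\subsection{Algebra $C$ and bimodule $\tilde E$}

\begin{defn}\label{def:C}
Let $Y_1=(\Lambda,0,0)$, $Y_2=\sE Y_1=(E\Lambda,\Lambda,1)$ and $Y=Y_1\oplus Y_2$. Put
\[
C=\End_{\mathcal W}(Y)^{\op},\qquad \tilde E=\Hom_{\mathcal W}(Y,\sE Y).
\]
\end{defn}

\begin{lem}\label{lem:gen}
The object $\sE Y$ is a retract of a finite direct sum of copies of $Y$.
\end{lem}

\begin{proof}
Since $\sE Y_1=Y_2$, we need only treat
\[
\sE Y_2=(E^2\Lambda,\ M,\ \iota),\qquad M=E\Lambda\oplus E\Lambda,\quad \iota=\smat{1\\ \tau}.
\]
The module $M$ is a retract of some $\Lambda^{\oplus r}$. Using morphisms of the form $(Eh,h)$, we see that $(EM,M,1)$ is a retract of $Y_2^{\oplus r}$. It is therefore enough to find a left inverse of the morphism $(\iota,1)\colon\sE Y_2\to(EM,M,1)$.

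Put $\delta=\tau\circ Ez=1+z\tau$. By \eqref{eq:z} and \eqref{eq:conseq} we have $\delta\tau=\tau$, $\tau\delta=0$ and $\tau z\delta=-\delta$. So the row $\rho=(\delta,\,-z\delta)$ satisfies
\[
\iota\rho-1=\mat{\delta-1&-z\delta\\0&\delta-1}=z\circ\mat{\tau&-\delta\\0&\tau},
\qquad \rho\iota=\delta-z\tau=1.
\]
The first equation says that $(\rho,1)$ is a morphism, and the second that it is a left inverse.
\end{proof}

\section{Hecke action}

\subsection{Definition of the action}

\begin{defn}
For $T=(N,M,g)$, put $\sz_T=(z,Z_T)$ and $\st_T=(\tau,t_T)$, where
\[
Z_T=\mat{0&0\\-g&z}\ \text{ on }N\oplus EM,\qquad
t_T=\mat{0&1&0\\0&0&0\\0&0&\tau}\ \text{ on }EN\oplus EN\oplus E^2M.
\]
Put $\sx=\sz+y$.
\end{defn}

\begin{lem}\label{lem:nat}
The pairs $\sz_T$ and $\st_T$ are endomorphisms of $\sE T$ and $\sE^2T$, with defects $\smat{1\\0}$ and $0$ respectively. They are natural in $T$.
\end{lem}

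\begin{proof}
The first claim follows from \eqref{eq:z}:
\begin{align*}
g_1\circ z-EZ_T\circ g_1&=\mat{z\\(\tau z+1-Ez\circ\tau)\circ Eg}=z\circ\mat{1\\0},\\
g_2\circ\tau-Et_T\circ g_2&=\mat{\tau-\tau\\ \tau^2\\(\tau\circ E\tau\circ\tau-E\tau\circ\tau\circ E\tau)\circ E^2g}=0.
\end{align*}
On upper components, naturality is that of $z$ and $\tau$. For lower components, let $(f,h)\colon T\to T'$ have defect $u$. By \eqref{eq:defect},
\[
Z_{T'}\mat{f&0\\u&Eh}=\mat{0&0\\ z\circ u-g'\circ f&z\circ Eh}=\mat{f&0\\u&Eh}Z_T.
\]
Finally, multiplying the $3\times3$ matrix in \eqref{eq:E2} by $t_{T'}$ on the left, or by $t_T$ on the right, gives in both cases
\[
\mat{0&Ef&0\\0&0&0\\0&\tau\circ Eu&\tau\circ E^2h}.\qedhere
\]
\end{proof}

\subsection{Hecke relations}

\begin{prop}\label{prop:hecke}
The triple $(\sE,\sx,\st)$ satisfies the relations \eqref{eq:hecke}.
\end{prop}

\begin{proof}
As $\sE$ is $k[y]$-linear, we may replace $\sx$ by $\sz$. On upper components the relations are those of \eqref{eq:z}. We check the lower components at an object $T$, writing $t=t_T$. Clearly $t^2=0$.

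By Definition~\ref{def:E} and Lemma~\ref{lem:nat}, the lower components of $\sE(\sz_T)$ and $\sz_{\sE T}$ are respectively
\[
Z_1=\mat{z&0&0\\1&0&0\\0&-Eg&Ez},\qquad
Z_2=\mat{0&0&0\\-1&z&0\\-\tau\circ Eg&0&z}.
\]
Hence
\begin{align*}
tZ_1-Z_2t&=\mat{1&0&0\\0&0&0\\0&-\tau\circ Eg&\tau\circ Ez}-\mat{0&0&0\\0&-1&0\\0&-\tau\circ Eg&z\tau}=1,\\
Z_1t-tZ_2&=\mat{0&z&0\\0&1&0\\0&0&Ez\circ\tau}-\mat{-1&z&0\\0&0&0\\0&0&\tau z}=1.
\end{align*}

The lower module of $\sE^3T$ is $(E^2N)^{\oplus3}\oplus E^3M$. Since $\st_T$ has defect zero, the lower components of $\st_{\sE T}$ and $\sE(\st_T)$ are $a\oplus\tau$ and $b\oplus E\tau$, where
\[
a=\mat{0&1&0\\0&0&0\\0&0&\tau},\qquad b=\mat{\tau&0&0\\0&0&1\\0&0&0}.
\]
The product $ab$ is the matrix unit $e_{13}$, so $aba=\tau e_{13}=bab$. On $E^3M$ the braid relation is the given one.
\end{proof}

\subsection{The product $2$-representation}

By Lemmas~\ref{lem:gen} and~\ref{lem:morita}(a), we may identify $\tilde E^n$ with $\Hom_{\mathcal W}(Y,\sE^nY)$.

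\begin{defn}\label{def:tilde}
Let $\tilde x\in\End(\tilde E)$ be composition with $\sx_Y$, and let $\tilde\tau\in\End(\tilde E^2)$ be composition with $\st_Y$.
\end{defn}

\begin{proof}[Proof of part \textup{(1)} of the main result]
By Lemma~\ref{lem:morita}(a), ${}_C\tilde E$ is finitely generated and projective. By Lemma~\ref{lem:morita}(b), $\tilde x$ and $\tilde\tau$ are bimodule maps, and they inherit the relations of Proposition~\ref{prop:hecke}.
\end{proof}

\section{Comparison: McMillan's model}

In this section $E^n$ is free over $P_n$ for $n\le3$.

\subsection{McMillan's definitions}\label{sec:mc}

Let $E_y=E[y]/zE[y]$. As a functor it is the cokernel of $z$, with projection $\pi\colon E\to E_y$. Let $B=\smat{\Lambda&E_y\\0&\Lambda}$. A left $B$-module is a triple $V=(V_1,V_2,\alpha)$, consisting of an upper and a lower $\Lambda$-module and a map $\alpha\colon E_yV_2\to V_1$. For $\Lambda$-modules $N$ and $M$, put
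\[
L_1N=(N,0,0),\qquad L_2M=(E_yM,M,1).
\]
Then $\Hom_B(L_iN,V)=\Hom_\Lambda(N,V_i)$. In particular, each $L_i$ is right exact and preserves projectives, and $\Hom_B(L_2M,L_1N)=0$.

The usual reflection in the nil affine Hecke algebra,
\begin{equation}\label{eq:s}
s=\tau\circ(Ez-z)-1=1+z\tau-Ez\circ\tau,
\end{equation}
satisfies $s^2=1$ and $s\circ z=Ez\circ s$. It therefore induces an isomorphism $E_yE\to EE_y$, and by \eqref{eq:s} it induces the identity of $E_yE_y$. For a $B$-module $V$, let
\[
E'V=\Bigl[(EV_1,\,EV_2,\,E\alpha\circ s)\xrightarrow{(\pi,\ \alpha\circ\pi)}L_2V_1\Bigr],
\]
in degrees $0$ and $1$. Extend $E'$ to complexes by taking total complexes. Both terms are right exact in $V$ and commute with direct sums, so $E'$ is the tensor product with its value on $B$, by the Eilenberg--Watts theorem \cite{Wa}. That value is, entry by entry, the complex of bimodules of \cite[Def.~3.2]{Mc1}. We have
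\begin{equation}\label{eq:EL}
E'L_1N=\bigl[L_1EN\xrightarrow{\pi}L_2N\bigr],\qquad
E'L_2M\cong\bigl[L_2EM\xrightarrow{L_2\pi}L_2E_yM\bigr].
\end{equation}
The isomorphism is natural in $M$. It is induced by $s$ on the upper module in degree $0$, and is the identity elsewhere.

For $T=(N,M,g)$ in $\mathcal W$, let
\[
JT=\bigl[L_1N\xrightarrow{\pi\circ g}L_2M\bigr],
\]
a complex of projective $B$-modules in degrees $0$ and $1$. By \eqref{eq:EL},
\begin{equation}\label{eq:EJ}
E'JT=\Bigl[L_1EN\xrightarrow{\ \pi\circ\smat{1\\ s\circ Eg}\ }L_2(N\oplus EM)\xrightarrow{\ L_2(-\pi\circ g,\ \pi)\ }L_2E_yM\Bigr].
\end{equation}
In the same way, $E'^2JT$ begins with $L_1E^2N$ in degree $0$ and $L_2(EN\oplus E(N\oplus EM))$ in degree $1$. Since $\Hom_B(L_2-,L_1-)=0$, every homotopy from a complex $JT'$ to $JT$, $E'JT$ or $E'^2JT$ is zero. Morphisms between these in the homotopy category $K^b(B)$ are thus just chain maps.

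McMillan's generator is $X=X_1\oplus X_2$, where $X_1=L_1\Lambda=JY_1$ and $X_2=E'X_1=JY_2$. His algebra and bimodule \cite[\S\S3.3.1, 3.4.1]{Mc1}, which we mark with hats, are
\[
\hat C=\End_{K^b(B)}(X)^{\op},\qquad \hat E=\Hom_{K^b(B)}(X,E'X).
\]
He describes $\hat E^2$ by means of the map
\begin{equation}\label{eq:mcproduct}
\hat E\otimes_{\hat C}\hat E\to\Hom_{K^b(B)}(X,E'^2X),\qquad \phi\otimes\psi\mapsto E'\psi\circ\phi.
\end{equation}

Write $Y_j=(N,M,g)$, and let $n\in\{1,2\}$. A chain map $X_i\to E'^nX_j$ is determined by its degree $0$ part $\xi$, which has values in $E^nN$, and, if $i=2$, by the image $v$ of $1\in\Lambda$ in the lower module in degree $1$. So $v\in N\oplus EM$ for $n=1$, and $v\in EN\oplus EN\oplus E^2M$ for $n=2$. In these coordinates, the eight formulas that define his endomorphisms \cite[Def.~4.4]{Mc1} read
\begin{equation}\label{eq:mc}
\begin{aligned}
\hat x(v_1,v_2;\xi)&=(yv_1,\ xv_2;\ x\circ\xi),\\
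\hat\tau(v_1,v_2,v_3;\xi)&=(v',\ v',\ \tau v_3;\ \tau\circ\xi),\qquad\text{where }v_1-v_2=zv'.
\end{aligned}
\end{equation}
For $i=1$ the vector $v$ is omitted. For $j=1$ its last entry is omitted, since $M=0$. We do not assume that \eqref{eq:mcproduct} is bijective or that \eqref{eq:mc} defines bimodule maps. Both facts will come out of the comparison.

\subsection{The comparison map}\label{sec:q}

A chain map $JT\to JT'$ is a pair $(f,h)$ with $\pi\circ(g'\circ f-Eh\circ g)=0$, and this is condition \eqref{eq:defect}. So $J\colon\mathcal W\to K^b(B)$ is a fully faithful functor, and it identifies $C$ with $\hat C$.

\begin{lem}\label{lem:q}
There is a natural chain map $q_T\colon J\sE T\to E'JT$, equal to the identity in degree $0$ and to $L_2\kappa_T$ in degree $1$, where
\[
\kappa_T=\mat{1&0\\g&-z}\in\End(N\oplus EM).
\]
Both $q_T$ and $E'q_T$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
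By \eqref{eq:s} and $\pi z=0$,
\[
\pi\circ E\kappa_T\circ g_1=\pi\circ\mat{1\\(1-Ez\circ\tau)\circ Eg}=\pi\circ\mat{1\\ s\circ Eg},
\qquad(-\pi\circ g,\ \pi)\,\kappa_T=0.
\]
In view of \eqref{eq:EJ}, $q_T$ is a chain map. It is natural because \eqref{eq:defect} gives
\[
\kappa_{T'}\mat{f&0\\u&Eh}=\mat{f&0\\0&Eh}\kappa_T.
\]

The map $(-\pi\circ g,\ \pi)$ identifies the cokernel of $\kappa_T$ with $E_yM$. So the cokernel of $q_T$ is the contractible complex $L_2E_yM\xrightarrow{1}L_2E_yM$. The functor $E'$ is a tensor product, so it preserves cokernels and homotopies, and the cokernel of $E'q_T$ is contractible too. It remains to show that the two maps are injective.

By \eqref{eq:EL}, their components are direct sums of identity maps, maps with source $0$, and maps $F\kappa_T$, where $F$ is a composite of at most two of the functors $E$ and $E_y$. The matrix $F\kappa_T$ is triangular with diagonal entries $1$ and $-Fz$. So we need $Fz$ to be injective on $FEM$, and we may assume $M=\Lambda$. Then
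\[
FE\Lambda=E^m[y]\big/(x_i-y:i\in I)E^m[y]
\]
for some $m\le3$ and $I\subset\{2,\dots,m\}$, and $Fz$ is multiplication by $x_1-y$. By hypothesis this module is free over the domain $P_m[y]/(x_i-y:i\in I)$, in which $x_1-y\ne0$.
\end{proof}

\subsection{Comparison of the actions}

\begin{proof}[Proof of part \textup{(2)} of the main result]
Put $q^{(2)}_T=E'q_T\circ q_{\sE T}\colon J\sE^2T\to E'^2JT$. As $X=JY$ is a bounded complex of projectives, $\Hom_{K^b(B)}(X,-)$ sends quasi-isomorphisms to bijections. Lemma~\ref{lem:q} therefore gives bijections
\begin{align*}
\Phi_1&\colon\tilde E\to\hat E,&\phi&\mapsto q_Y\circ J\phi,\\
\Phi_2&\colon\tilde E^2\to\Hom_{K^b(B)}(X,E'^2X),&\phi&\mapsto q^{(2)}_Y\circ J\phi.
\end{align*}
Naturality of $q$ shows that they are bimodule maps and that
\[
E'(\Phi_1\psi)\circ\Phi_1\phi=E'q_Y\circ q_{\sE Y}\circ J\sE\psi\circ J\phi=\Phi_2(\sE\psi\circ\phi).
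\]
Thus \eqref{eq:mcproduct} corresponds to \eqref{eq:product}, and in particular it is bijective.

We must show that $\tilde x$ and $\tilde\tau$ are carried to the maps \eqref{eq:mc}. Take $T=Y_j$. In degree $0$ both $q_T$ and $q^{(2)}_T$ are the identity, and the upper components of $\sx_T$ and $\st_T$ are $x$ and $\tau$. This gives the rules for $\xi$. In degree $1$,
\[
\kappa_T(Z_T+y)=\mat{y&0\\ x\circ g&-xz}=\mat{y&0\\0&x}\kappa_T,
\]
which gives the rule for $\hat x$. The lower component of $q_T^{(2)}$ in degree $1$ is
\[
\mat{1&0&0\\0&1&0\\0&Eg&-Ez}\mat{1&0&0\\1&-z&0\\ \tau\circ Eg&0&-z}
=\mat{1&0&0\\1&-z&0\\-\tau w&-w&p},
\]
where $w=z\circ Eg$ and $p=z\circ Ez$. Suppose that this matrix sends $(m_1,m_2,m_3)$ to $(v_1,v_2,v_3)$. Then $v_1-v_2=zm_2$, so $v'=m_2$. Since $\tau^2=0$, and $p\tau=\tau p$ by \eqref{eq:conseq}, the matrix sends $t_T(m_1,m_2,m_3)=(m_2,0,\tau m_3)$ to
\[
(m_2,\ m_2,\ -\tau wm_2+p\tau m_3)=(v',\ v',\ \tau v_3).
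\]
This is the rule for $\hat\tau$. Hence $(\hat C,\hat E,\hat x,\hat\tau)$ is well defined and isomorphic to $(C,\tilde E,\tilde x,\tilde\tau)$. By part (1), it satisfies the nil affine Hecke relations.
\end{proof}

\end{document}
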